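\documentclass[11pt]{amsart}

\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cC{\mathcal C}
\def\cH{\mathcal H} \def\cI{\mathcal I} \def\cJ{\mathcal J}
\def\cK{\mathcal K} \def\cL{\mathcal L} \def\cM{\mathcal M}
\def\cN{\mathcal N} \def\cO{\mathcal O} \def\cP{\mathcal P}
\def\cQ{\mathcal Q} \def\cR{\mathcal R} \def\cS{\mathcal S}
\def\cT{\mathcal T} \def\cU{\mathcal U} \def\D{\mathscr D}
\def\tA{\tilde{\mathcal A}} \def\tT{\tilde{\mathcal T}}
\def\La{\Lambda} \def\tLa{\tilde{\Lambda}} \def\De{\Delta}
\def\sF{\mathsf F} \def\sG{\mathsf G}
\def\op{^{\mathrm{op}}} \def\md{\mbox{-}\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
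\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\gdim}{gl.dim}
\DeclareMathOperator{\pdim}{pr.dim}
\def\sHom{\mathop{\mathcal H\!\mathit{om}}\nolimits}
\def\sExt{\mathop{\mathcal E\!\mathit{xt}}\nolimits}
\def\sEnd{\mathop{\mathcal E\!\mathit{nd}}\nolimits}

\begin{document}

\title[An elementary approach to the K\"onig resolution]
{An elementary approach to the K\"onig resolution of a non-commutative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban, Drozd and Gavran proved that the K\"onig resolution of a non-commutative curve is
quasi-hereditary and, if the curve is rational, derived equivalent to a quasi-hereditary algebra.
We give a short proof which needs neither localization of derived categories nor the structure
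theory of hereditary orders. For a curve of level $n$, it also replaces their bounds $2n$ and
$2n+1$ on the two global dimensions by $n+1$.
\end{abstract}

\keywords{Non-commutative curves, categorical resolutions, tilting, quasi-hereditary algebras}
\subjclass{14A22, 16E10, 16E35}

\maketitle

\section{Introduction}

Let $(X,\cA)$ be a non-commutative curve which is not hereditary. Passing repeatedly to the left
order of the radical, one gets a chain $\cA=\cA_1\subset\dots\subset\cA_{n+1}=\cH$ that ends with
a hereditary curve. The number $n$ is the \emph{level} of $\cA$, and
$\tA=\sEnd_\cA(\bigoplus_i\cA_i)\op$ is its \emph{K\"onig resolution}, a variant of a construction
of \citet{ko}. The main result of \citet[Theorems~8.2 and~8.5]{bdg} is the following.
\begin{enumerate}
\item The curve $\tA$ is quasi-hereditary of level $n$ and $\gdim\tA\le 2n$. Its derived category
is a categorical resolution of that of $\cA$, see Theorem~\ref{res}.
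\item If $\cA$ is rational and projective over an algebraically closed field, then $\tA$ has an
explicit tilting complex. The tilted algebra $\tLa$ is quasi-hereditary and $\gdim\tLa\le2n+1$,
see Theorem~\ref{tilt}.
\end{enumerate}
The original proof uses bilocalizations and semi-orthogonal decompositions of unbounded derived
categories, a description of compact objects by means of cocoverings, the structure theorem for
hereditary orders with the resulting classification of hereditary curves, and a theorem of
Palm\'er and Roos on global dimension. We prove the same statements, about the same objects,
without these tools. Three observations take their place.
\begin{enumerate}
\item A tilting $\cH$-module can be made from one lattice $\cL$ and \emph{arbitrary} composition
series of its fibres $\cL/\cL(-y)$. Extensions vanish because of the inclusions between the
summands, and generation follows from the Jordan--H\"older theorem, see Proposition~\ref{her}.
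\item The rows of the matrix algebra $\tA$ form a descending chain of locally projective modules.
One induction along this chain serves for both global dimensions, see Lemma~\ref{pd}.
\item The tilting complex generates because of the twists of a single short exact sequence,
see \eqref{seq}.
\end{enumerate}

The tilting complex is the one of \citep{bdg}. It appeared for nodal and cuspidal curves in
\citep{bd}, and arbitrary reduced commutative curves are treated in \citep{sing}. From these papers
we keep the matrix description of the heredity ideals and, essentially, the computation of the
self-extensions of the complex. The tilting $\cH$-module is that of \citet{gl}. It was obtained
for orders by \citet{rvdb}, who use their local normal form. Our comparison of lattices is the
classical argument of Brauer and Nesbitt. The induction in Lemma~\ref{pd} is adapted from
\citet{iy} and \citet{ri}, and \citet{le} proved the bound $n+1$ for the endomorphism ring of the
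over-rings of a commutative complete local ring. So the local estimate $\gdim\tA_x\le n+1$ is an
instance of a known method. I have not found in the literature the treatment of hereditary curves
given here, nor the estimate $\gdim\tLa\le n+1$.

Besides textbook facts, the proof quotes the finiteness of the chain $(\cA_i)$, which is needed to
define $n$, the existence of K-flat resolutions, and Keller's theorem that a tilting object gives
a derived equivalence.

In Section~\ref{s2} we fix the terminology and deal with rational hereditary curves.
In Section~\ref{s3} we prove the two theorems. Section~\ref{s4}, on which they do not depend,
contains the sharper bound for $\tLa$ (Proposition~\ref{sharp}) and its consequence for the
Rouquier dimension (Corollary~\ref{rouq}).

\section{Non-commutative curves}\label{s2}

\subsection{Conventions}

A \emph{non-commutative curve} $(X,\cA)$ consists of a separated, reduced, excellent noetherian
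scheme $X$ of pure dimension $1$ and a coherent torsion free $\cO_X$-algebra $\cA$ without
non-zero nilpotent ideals. We write $\cK$ for the sheaf of total rings of fractions and $\cK\cM$
for $\cK\otimes_{\cO_X}\cM$. The stalks of $\cK\cA$ are semi-simple. Modules are quasi-coherent,
and left unless stated otherwise. Both $\gdim\cA$ and the unbounded derived category $\D\cA$
refer to the category of such modules. Coherent torsion sheaves have finite length, and we
identify them with their global sections.

A \emph{lattice} is a coherent torsion free module. The curve is \emph{hereditary} if all rings
$\cA_x$ are. In this case every lattice is locally projective, since locally it embeds into a
free module. A set of objects \emph{generates} $\D\cA$ if only the zero object is right
orthogonal to all their shifts.

The next lemma is standard; compare \citep{ne}.

\begin{lemma}\label{cech}
Let $(X,\cA)$ be a non-commutative curve and $\cM,\cN$ be $\cA$-modules, with $\cM$ coherent.
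\begin{enumerate}
\item $\Ext^i_\cA(\cM,\cN)\simeq\Gamma(X,\sExt^i_\cA(\cM,\cN))$ if $i\ge2$ or if $\cM$ is torsion.
\item If $\cM$ is locally projective, then $\Ext^i_\cA(\cM,\cN)\simeq H^i(X,\sHom_\cA(\cM,\cN))$
and $\cM$ is compact in $\D\cA$.
\item If $d\ge1$ and $\gdim\cA_x\le d$ for all closed points $x$, then $\gdim\cA\le d$.
\item If $X$ is projective over a field, the twists $\cA(m)$, $m\in\mathbb Z$, generate $\D\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Resolve a complex $\cN$ by its \v Cech complex for a finite affine covering. The terms are finite
sums of complexes $j_*j^*\cN$, where $j:U\to X$ is the embedding of an affine open set. The
adjoint functors $j^*$ and $j_*$ are exact, so
$\RHom_\cA(\cM,j_*j^*\cN)\simeq\RHom_{\cA(U)}(\cM(U),\cN(U))$.

\textit{1.} For a module $\cN$ we get a spectral sequence
$H^p(X,\sExt^q(\cM,\cN))\Rightarrow\Ext^{p+q}(\cM,\cN)$, whose terms with $p>1$ vanish. If $q>0$
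or $\cM$ is torsion, the sheaf $\sExt^q(\cM,\cN)$ is torsion and has no $H^1$.

\textit{2.} Here $\RHom(\cM,\cN)$ is the \v Cech complex of $\sHom(\cM,\cN)$ for any complex
$\cN$, and it commutes with direct sums.

\textit{3.} By \textit{1}, $\Ext^{d+1}(\cM,\cN)=0$ for all coherent $\cM$. By Baer's criterion,
$\cN$ has injective dimension at most $d$.

\textit{4.} Let $\mathrm R\Gamma(X,\cN(m))=0$ for all $m$. If $s$ is a homogeneous coordinate,
the cohomology of $\cN(X_s)$ is the direct limit of the cohomologies of these complexes under
multiplication by $s$. Hence $\cN$ is acyclic.
\end{proof}

\subsection{Rational hereditary curves}\label{s22}

We call $(X,\cA)$ \emph{rational} if $X$ is projective over an algebraically closed field $\Bbbk$
and every simple component of $\cK\cA$ has the form $\Mat(r,K)$ with $K\simeq\Bbbk(t)$. This
covers the rational curves of \citep{bdg}, where projectivity is tacitly assumed.

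Let $(X,\cH)$ be rational and hereditary, and fix a simple component $\Mat(r,K)$. The smooth
projective model $Y\simeq\mathbb P^1$ of $K$ has a finite morphism to $X$, and we identify
sheaves on $Y$ with their direct images. Choose a non-zero $\cH$-lattice $\cL\subset K^r$.
Replacing it by $\cO_Y\cL$, we can suppose that it is also a vector bundle on $Y$. As the actions
of $\cH$ and $K$ commute, $\cL(D)$ is an $\cH$-lattice for every divisor $D$ on $Y$, and up to
isomorphism it depends only on $\deg D$. For every closed point $y\in Y$ choose a chain of
$\cH$-modules
\[
 \cL=\cL_{y,0}\supset\cL_{y,1}\supset\dots\supset\cL_{y,\kappa(y)}=\cL(-y)
\]
with simple factors $\cU_{y,i}=\cL_{y,i}/\cL_{y,i+1}$. The map $\cH\to\sEnd_{\cO_Y}\cL$ is
surjective generically, hence outside a finite set. So $\kappa(y)=1$ for almost all $y$. Fix a
closed point $o\in Y$ and set
\begin{equation}\label{T}
 \cT=\bigoplus\Bigl(\cL\oplus\cL(-o)\oplus\bigoplus_{y}\bigoplus_{0<i<\kappa(y)}\cL_{y,i}\Bigr),
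 \qquad \La=(\End_\cH\cT)\op,
\end{equation}
where the outer sum runs over the simple components. The module used in
\citep[Corollary~7.12]{bdg} is of this form. Since $\cL(-y)\simeq\cL(-o)$, all the lattices
$\cL_{y,i}$, $0\le i\le\kappa(y)$, belong to $\add\cT$.

\begin{proposition}\label{her}
\begin{enumerate}
\item $\Ext^i_\cH(\cT,\cT)=0$ for $i>0$.
\item If $\cN'\subseteq\cN$ are $\cH$-lattices with $\cK\cN'=\cK\cN$, the composition factors of
$\cN/\cN'$ are among the $\cU_{y,i}$. Every $\cH$-lattice lies in the smallest thick subcategory
of $\D\cH$ containing $\cT$.
\item $\La$ is a block upper triangular algebra with semi-simple diagonal blocks.
\item $\gdim\La\le2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{1.} Let $\cL',\cL''$ be two of the summands listed in \eqref{T}. If they come from
different components, $\sHom_\cH(\cL',\cL'')=0$. Otherwise $\cL'\subseteq\cL$ and
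$\cL(-y)\subseteq\cL''$ for some $y$, whence
\[
 \cO_Y(-y)\subseteq\sHom_\cH(\cL',\cL'')\subset K.
\]
The first inclusion has a torsion cokernel and $H^1(\mathbb P^1,\cO(-1))=0$. So the middle sheaf
has no higher cohomology, and Lemma~\ref{cech}.\textit{2} applies.

\textit{2.} As $\cK\cH$ is semi-simple, we can identify $\cK\cN$ with $\cK\cM$, where $\cM$ is a
direct sum of copies of the lattices $\cL$. For a large effective divisor $D$ on the disjoint
union of the curves $Y$, the lattices $\cM,\cN,\cN'$ all lie between $\cM(-D)$ and $\cM(D)$. The
module $\cM(D)/\cM(-D)$ is filtered by modules of the form $\cL(D')/\cL(D'-y)\simeq\cL/\cL(-y)$.
So the composition factors of its subquotients are among the $\cU_{y,i}$. The thick subcategory
contains $\cM$ and all $\cU_{y,i}$, hence $\cM(-D)$, hence $\cN$.

\textit{3.} A non-zero map $\cL'\to\cL''$ is multiplication by an element of $K$, so it is
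injective with a cokernel of finite length. Thus either it is invertible or
$\chi(\cL')<\chi(\cL'')$. Group the summands of $\cT$ by their Euler characteristic $\chi$.

\textit{4.} This is the usual argument for tilted algebras, compare \citep{hr}. A finitely
generated $\La$-module has a second syzygy $\Hom(\cT,\cN)$, where $\cN$ is the kernel of a map
$\cT_1\to\cT_0$ in $\add\cT$. Let $\cN'$ and $\cN''$ be the image and the kernel of the evaluation
map $\cT_2=\cT\otimes_\Bbbk\Hom(\cT,\cN)\to\cN$. Then $\Hom(\cT,\cT_2)$ maps onto
$\Hom(\cT,\cN')=\Hom(\cT,\cN)$, so $\Ext^1(\cT,\cN'')=0$ by \textit{1}. Since
$\cN'\subseteq\cT_1$ and $\Ext^2_\cH=0$, also $\Ext^1(\cN',\cN'')=0$. Hence $\cN'$ is a direct
summand of $\cT_2$ and the syzygy is projective.
\end{proof}

\section{The resolution and its tilting complex}\label{s3}

\subsection{The chain of rows}

For a non-commutative curve $(X,\cA)$, let $\cJ(\cA)$ be the ideal whose stalk is $\rad\cA_x$ at
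the finitely many points where $\cA_x$ is not hereditary, and $\cA_x$ elsewhere. Set $\cA_1=\cA$
and
\[
 \cA_{k+1}=\{a\in\cK\cA\mid a\cJ(\cA_k)\subseteq\cJ(\cA_k)\}.
\]
It is classical that $\cA_{k+1}=\cA_k$ only if $\cA_k$ is hereditary \citep[\S\,39]{rei} and that
ascending chains of coherent over-rings stabilize \citep{dm}. The \emph{level} is the least $n$
for which $\cH=\cA_{n+1}$ is hereditary. We suppose that $n\ge1$. The \emph{K\"onig resolution}
is the non-commutative curve
\[
 \tA=(\cA_{ij})\subset\Mat(n+1,\cK\cA),\qquad
 \cA_{ij}=\{a\in\cK\cA\mid\cA_ia\subseteq\cA_j\}\simeq\sHom_\cA(\cA_i,\cA_j).
\]
Clearly $\cA_{ij}=\cA_j$ for $i\le j$. For $k\le n$ the ideal $\cA_{k+1,k}$ of $\cA_k$ contains
$\cJ(\cA_k)$, so the ring $\cS_k=\cA_k/\cA_{k+1,k}$ is semi-simple. We also set $\cS_{n+1}=\cH$.
From now on we only use that $\cS_1,\dots,\cS_n$ are semi-simple and $\cH$ is hereditary. These
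properties survive localization.

Let $e_1,\dots,e_{n+1}$ be the diagonal idempotents and
$\cR_i=(\cA_{i1},\dots,\cA_{i,n+1})\simeq e_i\tA$ be the $i$-th row. Since
$\cA_{i+1,j}\subseteq\cA_{ij}$, we have a chain of locally projective right $\tA$-modules
\[
 \cR_1\supseteq\cR_2\supseteq\dots\supseteq\cR_{n+1}\supseteq\cR_{n+2}:=0 .
\]
Set $\De_k=\cR_k/\cR_{k+1}$, $\cI_k=\sum_{j>k}\tA e_j\tA$ and $\cQ_k=\tA/\cI_k$, so that
$\cQ_{n+1}=\tA$ and $\cQ_0=0$. We abbreviate $e=e_{n+1}$, $\cI=\cI_n$, $\cQ=\cQ_n$ and
$Q=\Gamma(X,\cQ)$. Note that $\cQ$ is torsion.

The $i$-th row of $\cI_k$ is $\sum_{j>k}\cA_{ij}\cR_j$. It equals $\cR_i$ if $i>k$ and
$\cR_{k+1}$ if $i\le k$. So, for $1\le k\le n+1$, the algebra $\cQ_k$ consists of the $k$ rows
$\cR_i/\cR_{k+1}$, $i\le k$. In particular, $e_k\cQ_k=\De_k$, $e_k\cQ_ke_k=\cS_k$, and
\begin{equation}\label{rows}
 \cQ_ke_k=\cS_k^{\oplus k},\qquad
 \cQ_ke_k\otimes_{\cS_k}\De_k\xrightarrow{\ \sim\ }\cQ_ke_k\cQ_k=\cI_{k-1}/\cI_k=\De_k^{\oplus k}.
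\end{equation}
The direct sums are decompositions of right modules into rows. The arrow is the multiplication,
which in each row is just $\cS_k\otimes_{\cS_k}\De_k\to\De_k$.

\begin{lemma}\label{pd}
Let $B\to Q$ be a ring homomorphism such that $\pdim_B\De_k\le d$ for $1\le k\le n$. Then
$\pdim_BN\le d+n-1$ for every right $Q$-module $N$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that $\pdim_BN\le d+k-1$ if $N$ is a $\cQ_k$-module. Consider the
multiplication $\mu:Ne_k\otimes_{\cS_k}\De_k\to N$. As $\cS_k$ is semi-simple, its source is a
direct summand of a sum of copies of $\De_k$, so has projective dimension at most $d$. The kernel
and the cokernel of $\mu$ are annihilated by $e_k$, so they are $\cQ_{k-1}$-modules. For $k=1$
they vanish. For $k>1$ their projective dimensions are at most $d+k-2$. Hence the image of $\mu$,
and then $N$, has projective dimension at most $d+k-1$.
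\end{proof}

We use the terminology of \citep[Definition~5.2]{bdg}.

\begin{definition}
A sequence $(\cB_1,\cP_1,\dots,\cB_r,\cP_r,\cB_{r+1})$ is a \emph{heredity chain} if, for every
$i\le r$,
\begin{enumerate}
\item $\cP_i$ is a coherent locally projective $\cB_i$-module, flat over
$(\sEnd_{\cB_i}\cP_i)\op$;
\item the trace ideal of $\cP_i$ is locally projective on the left and flat on the right, and
$\cB_{i+1}$ is the quotient of $\cB_i$ by this ideal.
\end{enumerate}
If, in addition, $\cB_{r+1}$ and all $(\sEnd_{\cB_i}\cP_i)\op$ have global dimension at most $1$,
then $\cB_1$ is \emph{quasi-hereditary of level $r$}.
\end{definition}

\begin{theorem}\label{res}
\begin{enumerate}
\item $(\tA,\tA e,\cQ_n,\cQ_ne_n,\dots,\cQ_2,\cQ_2e_2,\cQ_1)$ is a heredity chain. Its opposite
endomorphism algebras are $\cH,\cS_n,\dots,\cS_2$, and $\cQ_1=\cS_1$. Hence $\tA$ is
quasi-hereditary of level $n$.
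\item $\gdim\tA\le n+1\le 2n$.
\item The functor $\sG:\D\tA\to\D\cA$, $\cN\mapsto e_1\cN$, has a fully faithful left adjoint
which preserves compact objects. Thus $\D\tA$ is a categorical resolution of $\D\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{1.} By \eqref{rows}, $\cQ_ke_k$ is free over $\cS_k$, and its trace ideal
$\cI_{k-1}/\cI_k$ is a sum of copies of $e_k\cQ_k$ as a right module. The left $\cS_k$-module
$\De_k$ is locally projective: for $k\le n$ the ring is semi-simple, while $\De_{n+1}$ is an
$\cH$-lattice. So \eqref{rows} shows that the ideal is locally projective on the left as well.

\textit{2.} By Lemma~\ref{cech}.\textit{3}, we can localize at a closed point and treat $\tA$ as
a noetherian ring. Let $N$ be a right ideal. Then $Ne\subseteq\tA e=\cH^{\oplus(n+1)}$ is
projective over $\cH$, so the source of $\mu:Ne\otimes_\cH e\tA\to N$ is projective over $\tA$.
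The kernel and the cokernel of $\mu$ are annihilated by $e$, so they are $Q$-modules. Being a
torsion submodule of a projective module, the kernel is zero. Since
$\pdim_{\tA}(\cR_k/\cR_{k+1})\le1$, Lemma~\ref{pd} gives $\pdim\Cok\mu\le n$, whence
$\pdim N\le n$. So the right global dimension is at most $n+1$, and for a noetherian ring it
equals the left one.

\textit{3.} The scheme $X$ has an ample invertible sheaf \citep[Tag~09NZ]{st}, so every
$\cA$-module is a quotient of a sum of twists of $\cA$, and every complex has a K-flat resolution
\citep[Theorem~3.4]{sp}. Hence $\tA e_1\otimes_\cA-$ has a left derived functor, which is left
adjoint to $\sG$. The unit of adjunction is invertible because $e_1\tA e_1=\cA$. Compact objects
are preserved because $\sG$ commutes with direct sums.
\end{proof}

\subsection{Tilting on rational curves}

Consider the functor $\sF=\tA e\otimes_\cH-$. It is exact, since $\tA e$ is free over $\cH$, and
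it takes lattices to locally projective modules. Its right adjoint $\cN\mapsto e\cN$ is exact too.
Hence
\begin{equation}\label{adj}
 \Ext^i_{\tA}(\sF\cM,\cN)\simeq\Ext^i_\cH(\cM,e\cN),\qquad e\sF\cM=\cM,\qquad e\cQ=0.
\end{equation}
By \eqref{rows} with $k=n+1$, we have $\cI\simeq\sF(e\tA)$. So $\cQ$ has the locally projective
resolution
\begin{equation}\label{seq}
 0\longrightarrow\sF(e\tA)\longrightarrow\tA\longrightarrow\cQ\longrightarrow0 .
\end{equation}

A \emph{tilting complex} is a compact generator $\tT$ of $\D\tA$ with $\Hom(\tT,\tT[i])=0$ for
$i\ne0$. For such a complex, $\RHom(\tT,-)$ is an equivalence onto the derived category of
$(\End\tT)\op$ \citep[Theorem~4.3]{ke}. A \emph{heredity ideal} of a finite dimensional algebra
$B$ is an ideal $BfB$, projective as a left module, where $f$ is an idempotent and $fBf$ is
semi-simple. The algebra is \emph{quasi-hereditary} if it can be reduced to $0$ by successively
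factoring out heredity ideals \citep{cps,dr}.

\begin{theorem}\label{tilt}
Let $(X,\cA)$ be rational, $\cT$ be the $\cH$-module \eqref{T}, $\tT=\cQ[-1]\oplus\sF\cT$ and
$\tLa=(\End_{\D\tA}\tT)\op$.
\begin{enumerate}
\item $\tT$ is a tilting complex, so $\RHom(\tT,-)$ is an equivalence $\D\tA\simeq\D\tLa$.
\item $\tLa$ is a finite dimensional quasi-hereditary algebra.
\item $\gdim\tLa\le 2n+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{1.} Compactness follows from \eqref{seq} and Lemma~\ref{cech}.\textit{2}. By \eqref{adj}
and Proposition~\ref{her}.\textit{1}, $\Ext^i(\sF\cT,\sF\cT)=0$ for $i\ne0$, while
$\Ext^i(\sF\cM,\cQ)=0$ for all $i$ and all $\cM$. Then \eqref{seq} gives
$\Ext^i(\cQ,\cQ)\simeq H^i(X,\cQ)=0$ for $i\ne0$. Finally, $\Hom(\cQ,\sF\cT)=0$ since $\cQ$ is
torsion, and $\Ext^i(\cQ,\sF\cT)=0$ for $i\ge2$ by \eqref{seq} and Lemma~\ref{cech}.\textit{1}.
Thus $\Hom(\tT,\tT[i])=0$ for $i\ne0$.

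By Proposition~\ref{her}.\textit{2}, a thick subcategory containing $\tT$ contains $\sF\cM$ for
every $\cH$-lattice $\cM$. So it contains both ends of the twisted sequence \eqref{seq}, namely
$\sF(e\tA(m))$ and $\cQ(m)\simeq\cQ$. Hence it contains all $\tA(m)$, and $\tT$ generates by
Lemma~\ref{cech}.\textit{4}.

\textit{2.} The computation above shows that
\[
 \tLa=\begin{pmatrix}Q&E\\0&\La\end{pmatrix},\qquad E=\Ext^1_{\tA}(\cQ,\sF\cT),
\]
and all entries are finite dimensional. Let $f$ be the unit of the last diagonal block of $\La$
(Proposition~\ref{her}.\textit{3}). Then $f\tLa=f\tLa f$ is semi-simple, so $\tLa f\tLa=\tLa f$
is a heredity ideal. Factoring it out deletes the last block row and column. Repeating this, we
arrive at $Q$, which is quasi-hereditary by Theorem~\ref{res}.\textit{1}.

\textit{3.} We work with right modules, and regard those over $Q$ and $\La$ as $\tLa$-modules.
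The row $(0\ \La)$ is projective, so $\La$-modules have projective dimension at most $2$ over
$\tLa$ by Proposition~\ref{her}.\textit{4}. The sequence $0\to E\to(Q\ E)\to Q\to0$ then gives
$\pdim_{\tLa}Q\le3$. Every $\tLa$-module has a submodule which is a $\La$-module, with a
$Q$-module as the quotient. Therefore $\gdim\tLa\le\gdim Q+3$.

If $n=1$, the ring $Q=\cS_1$ is semi-simple and we are done. In general,
$e_kQ=\cR_k/\cR_{n+1}$, so there are exact sequences
\begin{equation}\label{std}
 0\longrightarrow e_{k+1}Q\longrightarrow e_kQ\longrightarrow\De_k\longrightarrow0
 \qquad(1\le k\le n).
\end{equation}
Lemma~\ref{pd} with $B=Q$ gives $\gdim Q\le n$, and $n+3\le2n+1$ for $n\ge2$.
\end{proof}

\section{Sharper estimates}\label{s4}

We keep the assumptions of Theorem~\ref{tilt}. A better bound results from applying
Lemma~\ref{pd} directly to $\tLa$.

\begin{proposition}\label{sharp}
$\gdim\tLa\le n+1$.
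\end{proposition}
\begin{proof}
It is enough to show that $\pdim_{\tLa}\De_k\le2$ for $1\le k\le n$. Indeed, right $Q$-modules
then have projective dimension at most $n+1$ by Lemma~\ref{pd}, and right $\La$-modules at most
$2\le n+1$.

The functor $\Phi=\Ext^1_\cH(-,\cT)$, from $\cH$-modules of finite length to right $\La$-modules,
is exact. We have the projective resolutions
\[
 0\longrightarrow\Hom_\cH(\cL_{y,i},\cT)\longrightarrow\Hom_\cH(\cL_{y,i+1},\cT)
 \longrightarrow\Phi(\cU_{y,i})\longrightarrow0 .
\]
The left ideals $\cC_k=\cA_{n+1,k}$ of $\cH$ have finite colength and increase with $k$. By
Proposition~\ref{her}.\textit{2}, it follows that $\pdim\Phi(\cC_{k+1}/\cC_k)\le1$.

The $k$-th column of \eqref{seq} is $0\to\sF\cC_k\to\tA e_k\to\cQ e_k\to0$. Therefore
\[
 \sExt^1_{\tA}(\cQ e_k,\sF\cT)\simeq\Cok\bigl(\cT\to\sHom_\cH(\cC_k,\cT)\bigr)
 \simeq\sExt^1_\cH(\cH/\cC_k,\cT),
\]
and $e_kE\simeq\Phi(\cH/\cC_k)$ by Lemma~\ref{cech}.\textit{1}. Let $u\in Q$ be the class of the
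matrix unit in position $(k,k+1)$. Consider the left multiplication $u:e_{k+1}\tLa\to e_k\tLa$,
where the idempotents are taken in $Q$, so that $e_{n+1}\tLa=0$. On $e_{k+1}Q$ it is the
injection from \eqref{std}. On $e_{k+1}E$ it is obtained by applying $\Phi$ to the surjection
$\cH/\cC_k\to\cH/\cC_{k+1}$. So $u$ is injective, and there is an exact sequence
\[
 0\longrightarrow\Phi(\cC_{k+1}/\cC_k)\longrightarrow\Cok u\longrightarrow\De_k\longrightarrow0 .
\]
Its first two terms have projective dimension at most $1$, whence $\pdim_{\tLa}\De_k\le2$.
\end{proof}

Following \citet{rou}, we write $\langle M\rangle_{d+1}$ for the class of objects obtained from
$M$ by shifts, finite sums, direct summands and at most $d$ cones. The \emph{Rouquier dimension}
of a triangulated category is the least $d$ for which it has the form $\langle M\rangle_{d+1}$.
Let $\cA\md$ be the category of coherent $\cA$-modules.

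\begin{corollary}\label{rouq}
$\D^b(\cA\md)=\langle\,\cT\oplus\bigoplus_{k=1}^n\cA_k/\cA_{n+1,k}\,\rangle_{n+2}$. In
particular, this category has Rouquier dimension at most $n+1$.
\end{corollary}
\begin{proof}
By Proposition~\ref{sharp} and \citep[Proposition~7.4]{rou},
$\D^b(\tLa\md)=\langle\tLa\rangle_{n+2}$. So the subcategory $\langle\tT\rangle_{n+2}$ is thick.
It contains the coherent $\cQ$-modules, since $\gdim Q<\infty$. It contains $\sF\cM$ for every
coherent $\cM$, since $\cM$ is a quotient of two lattices. Hence it contains every coherent
$\tA$-module $\cN$, because the kernel and the cokernel of $\sF(e\cN)\to\cN$ are $\cQ$-modules.
Now any bounded complex $\cM$ of coherent $\cA$-modules equals $\sG(\tA e_1\otimes_\cA\cM)$, with
the tensor product taken termwise. So it lies in $\langle\sG\tT\rangle_{n+2}$, and
$\sG\tT=\cT\oplus\bigoplus_k(\cA_k/\cA_{n+1,k})[-1]$.
\end{proof}

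For commutative curves the bound $n+1$ on the Rouquier dimension is proved in \citep{sing}. The
bound $2n+1$ of \citep[Corollary~8.6]{bdg} is formulated for perfect complexes. We use the bounded
derived category because $\sG\tT$ need not be perfect.

\end{document}
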